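\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title{A short route to the topology of some real Fano threefolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kineider recently identified the real loci of blow-ups of $\PP^3$ and of quadric
threefolds along rational curves of low degree, and those of the two real forms
of the quintic del Pezzo threefold $V_5$. We give a short, elementary proof of
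these results and of his formula for blowing up a Seifert fibre. The curves are
put in standard position by linear algebra, and the diffeomorphism between the
real locus of the split $V_5$ and $\RP^3$ turns out to be a linear projection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Which closed manifolds occur as the real locus of a smooth projective rational
variety? For surfaces the answer goes back to Comessatti \cite{Com}. For
threefolds with orientable real locus, Koll\'ar's real Minimal Model Program
\cite{Kol} reduces the question to conic bundles, del Pezzo fibrations and Fano
threefolds. The last class has been approached one family at a time, see for
instance \cite{KS}, and Kineider \cite{Kin} has just settled several more
families. His main results are the three theorems below. We prove them in the
unabridged form which they have in the body of \cite{Kin}.

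We write $\approx$ for diffeomorphism and put
$W=\Sp^2\widetilde\times\Sp^1=(\Sp^2\times\Sp^1)/\pm1$. The symbols $M(\dots)$
stand for Seifert manifolds, see Section~\ref{sec:seifert}.

\begin{thmmain}[Short form of Theorem~\ref{th:P3}]\label{A}
Let $c\subset\PP^3$ be a smooth $\R$-rational curve of degree $d\le4$. The real
locus of $\Bl_c\PP^3$ is $\RP^2\times\Sp^1$ for $d$ odd, $\RP^3\#W$ for $d=2$,
and either $\RP^3\#W$ or $M(\RP^2;0;0;(2,1),(4,1))$ for $d=4$.
\end{thmmain}

\begin{thmmain}[Short form of Theorems~\ref{th:Q32} and~\ref{th:Q41}]\label{B}
Let $c$ be a smooth $\R$-rational curve of degree $d$ on a smooth real quadric
$Q\subset\PP^4$. In signature $(3,2)$, the real locus of $\Bl_cQ$ is
\begin{itemize}
\item $\RP^2\times\Sp^1$ for $d=1$;
\item $W\#W$ or $M(\mathrm{Kl};0;1)$ for $d=2$;
\item $\RP^2\times\Sp^1$ or $M(\overline{\mathbb D^2};0;0;(2,1),(3,1))$ for $d=3$.
\end{itemize}
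In signature $(4,1)$, it is $W$ for $d=2$ and $d=4$.
\end{thmmain}

\begin{thmmain}[Short form of Theorem~\ref{th:V5}]\label{C}
The two real forms $X_5$ and $Y_5$ of $V_5$ have real loci $\RP^3$ and
$\mathrm{SO}_3(\R)/O$, where $O$ is the rotation group of the octahedron.
\end{thmmain}

The largest simplification concerns Theorem~\ref{C}. In \cite{Kin}, $X_5(\R)$ is
obtained from Theorem~\ref{B} by way of the Hilbert scheme of lines, a Sarkisov
link and the gluing map of a Heegaard splitting. Here we project linearly to
$\RP^3$ and invert the projection by solving two linear equations.

The other changes are as follows. For Theorem~\ref{A}, a dimension count replaces
the study of quadric surfaces and the tables of algebraic knots of \cite{Bjo,MO}.
For cubics in signature $(3,2)$, diagonalising one bilinear form on $\R^2$
replaces the search for normal forms on smooth and singular hyperplane sections.
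In signature $(4,1)$, a straight-line isotopy replaces the construction of a nodal
quartic surface. Finally, the blow-up of a Seifert fibre is read off from polar
coordinates. To our knowledge, the projection of $X_5$ and the argument for cubics
are new.

Several ideas are borrowed. From \cite{Kin} we keep the use of Seifert fibrations,
the view of a space quartic as the graph of a cubic map, the treatment of conics,
the fibrewise blow-up of a section and the monodromy of order $6$. Regarding a
blow-up along a knot as a surgery with coefficients modulo $2$ goes back to
Akbulut--King \cite{AK} and Benedetti--Marin \cite{BM}. The triviality of rational
quartic knots in $\Sp^3$ appears in work of D'Mello \cite{DM}, who also projects
from a point of the knot. For rational knots in signature $(3,2)$, see \cite{DR}.
None of the results of these papers is assumed below.

\section{Conventions on Seifert fibrations.}\label{sec:seifert}

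As in \cite[\S3]{Sco}, the base $B$ of a Seifert fibration $M\to B$ is a closed
connected orbifold which may have reflector circles. Suppose first that it has
none. Remove disjoint fibred solid tori $N_0,\dots,N_k$, so that the core of $N_0$
is regular and no exceptional fibre remains. Choose a section of the remaining
circle bundle, and let $\sigma_i$ be its trace on $\partial N_i$. If $h$ denotes
the fibre, the meridian of $N_i$ is $\alpha_i\sigma_i+\beta_ih$ with
$\alpha_i\ge1$, and we write $(\alpha_0,\beta_0)=(1,e)$. Let
$w_1\in H^1(|B|;\Z_2)$ detect the loops which reverse the fibre. These data
determine the manifold
\[M=M\big(B;w_1;e;(\alpha_1,\beta_1),\dots,(\alpha_k,\beta_k)\big).\]
The same notation is used in the presence of reflectors. We write $\mathrm{Kl}$
for the Klein bottle and $\overline{\mathbb D^2}$ for the disc with reflector
boundary. We need two standard rules, see \cite[\S3]{Sco} and \cite{Orl}.
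\begin{enumerate}
\item[(S1)] Twisting the section along an arc from $\partial N_0$ to
$\partial N_i$ replaces $\sigma_i$ by $\sigma_i+nh$ and $e$ by $e\pm n$.
\item[(S2)] If $M$ is non-orientable, only the parity of $e$ matters, and one can
arrange $0<\beta_i\le\alpha_i/2$ at every cone point at the price of changing $e$.
If moreover some $\alpha_i$ equals $2$, or if $B$ has a reflector circle, one can
take $e=0$.
\end{enumerate}
In particular, if $M$ is non-orientable, $w_1=0$ and there are exactly two cone
points, of orders $2$ and $\alpha\in\{3,4\}$, then
$M\approx M(B;0;0;(2,1),(\alpha,1))$.

\section{Blowing up knots.}

For a submanifold $K\subset M$, the manifold $\Bl_KM$ is obtained by replacing $K$
with its projectivised normal bundle. Diffeomorphisms of pairs lift to the
blow-ups, so isotopic knots give diffeomorphic results. If $c$ is a smooth real
curve on a smooth real threefold $X$, then $(\Bl_cX)(\R)=\Bl_{c(\R)}X(\R)$. This
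is $X(\R)$ when $c(\R)$ is empty.

\subsection{Three elementary cases.}

Let $r\colon W\to\RP^1$ be the sphere bundle $[y,b]\mapsto\R b$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $K$ is a trivial knot in a connected $3$-manifold $M$, then
$\Bl_KM\approx M\#W$.
\item If $K\subset\RP^3$ is a line, then $\Bl_K\RP^3\approx\RP^2\times\Sp^1$.
\item If $K\subset W$ is a smooth section of $r$, then
$\Bl_KW\approx\RP^2\times\Sp^1$.
\end{enumerate}
\end{lem}

\begin{proof}
The blow-up of $\Sp^3\subset\C^2$ along $\{z=0\}$ is
$\{(\ell,(z,w))\in\RP^1\times\Sp^3\mid z\in\ell\}$. This is the sphere bundle over
$\RP^1$ with monodromy $\operatorname{diag}(-1,1,1)$, which is $W$. Taking the
connected sum with $M$ away from the knot gives (1). Dividing by $\pm1$ instead
gives an $\RP^2$-bundle with monodromy in the connected group
$\mathrm{PGL}_3(\R)$, whence (2).

A section of $r$ is given by a smooth odd map $y_0\colon\Sp^1\to\Sp^2$. For each
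$b$, the stereographic projection $y\mapsto\R(y-y_0(b))$ identifies
$\Bl_{y_0(b)}\Sp^2$ with $\RP^2$. Hence $[y,b]\mapsto(\R(y-y_0(b)),\R b)$ extends
to a diffeomorphism $\Bl_KW\to\RP^2\times\RP^1$.
\end{proof}

\subsection{Seifert fibres.}

\begin{thm}[Kineider]\label{th:seifert}
Let $M=M(B;w_1;e;(\alpha_1,\beta_1),\dots,(\alpha_k,\beta_k))$, where $B$ has no
reflector. Let $F$ be the core of $N_k$, a regular fibre being given the pair
$(1,0)$, and let $D\subset B$ be the image of $N_k$. The fibration of
$M\setminus F$ extends to a Seifert fibration of the non-orientable manifold
$\Bl_FM$. The last pair disappears, the others are unchanged, and:
\begin{enumerate}
\item if $\alpha_k$ is odd, $D$ is replaced by a M\"obius band, over which $w_1$
extends by zero, and $e$ becomes $e+\beta_k\bmod2$;
\item if $\alpha_k$ is even, the interior of $D$ is deleted, $\partial D$ becomes
a reflector circle, $w_1$ is unchanged and $e$ becomes $0$.
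\end{enumerate}
For regular $F$, the new fibration is the pullback of the old one to the blown-up
base.
\end{thm}

\begin{proof}
Drop the index $k$. The solid torus $N$ is the quotient of
$\mathbb D^2\times\R/\Z$ by $(z,u)\mapsto(e^{2\pi i/\alpha}z,u-\beta/\alpha)$.
Use the polar coordinates
\[(z,u)=\big(\rho e^{2\pi ix/\alpha},\,y-\beta x/\alpha\big),
\qquad(x,y)\in\R^2/\Z^2,\]
in which $\sigma$ is an $x$-circle and the fibres are the $y$-circles. Blowing up
$F$ amounts to letting $\rho$ pass through $0$:
\[\Bl_FN=\big([-1,1]\times\R^2/\Z^2\big)/\iota,\qquad
\iota(\rho,x,y)=\Big(-\rho,\ x+\frac\alpha2,\ y+\frac\beta2\Big).\]
The involution $\iota$ reverses the orientation of the space and preserves that of
the $y$-circles. So the quotient is non-orientable, and the fibration extends with
coherently oriented fibres over the new piece. This gives the claims about $w_1$.

If $\alpha$ is even, then $\beta$ is odd and
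$\iota(\rho,x,y)=(-\rho,x,y+\frac12)$. The base of $\Bl_FN$ is an annulus with a
reflector along $\rho=0$, and (S2) gives (2).

If $\alpha$ is odd, put $y'=y-\beta x$. Then
$\iota(\rho,x,y')=(-\rho,x+\frac12,y')$, so $\Bl_FN$ is the product of a M\"obius
band with the fibre. Its section $y'=0$ has boundary $\sigma+\beta h$, and (S1)
gives (1). For $(\alpha,\beta)=(1,0)$ this product is
$\Bl_0\mathbb D^2\times\Sp^1$, the pullback of $N\to D$.
\end{proof}

\section{Blow-ups of projective space.}

We write $[z:w]\in\RP^3$ for the \emph{real} line spanned by $(z,w)\in\C^2$, and
put $H=\{[\zeta^2:\zeta]\mid\zeta\in\Sp^1\}$. This knot represents the class called
$h_{3,1}$ in \cite{MO,Kin}. The Mori--Mukai families 2.33, 2.30, 2.27 and 2.22
consist of the blow-ups of $\PP^3_\C$ along smooth rational curves of degree
$d=1,2,3,4$ respectively.

\begin{thm}\label{th:P3}
Let $X$ be a real form of a member of one of these families, with
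$X(\R)\neq\emptyset$. Then $X=\Bl_c\PP^3_\R$ for a smooth geometrically rational
real curve $c$ of degree $d$.
\begin{enumerate}
\item For $d=1$ and for $d=3$, $X$ is unique up to isomorphism and
$X(\R)\approx\RP^2\times\Sp^1$.
\item For $d=2$ there are exactly two forms. If $c(\R)\ne\emptyset$, then
$X(\R)\approx\RP^3\#W$; otherwise $X(\R)\approx\RP^3$. They are the blow-ups at a
real point of the quadrics of signature $(3,2)$ and $(4,1)$ respectively.
\item For $d=4$, $c(\R)$ is empty, is a trivial knot, or is carried to $H$ by a
diffeomorphism of $\RP^3$. Each case occurs, and $X(\R)$ is respectively
\[\RP^3,\qquad\RP^3\#W,\qquad M\big(\RP^2;0;0;(2,1),(4,1)\big).\]
\end{enumerate}
\end{thm}

\begin{proof}
The two extremal contractions of $X_\C$ have different targets: one is $\PP^3$,
and the other is $\PP^1$, a quadric, $\PP^2$ or $V_5$ \cite{MM}. So both are
defined over $\R$ (compare \cite[Lemma~2.5]{ACKM}). A form of $\PP^3$ with a real
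point is $\PP^3_\R$, which proves the first claim.

\emph{Degree at most $3$.} A curve of odd degree has real points. Thus
$\mathrm{PGL}_4(\R)$ is transitive on real lines and on real twisted cubics, and
it has two orbits of smooth conics. If $q$ is a non-degenerate ternary form,
projection from $[1:0:0:0:0]$ identifies the blow-up of
$\{x_0x_4=q(x_1,x_2,x_3)\}$ at that point with the blow-up of $\PP^3$ along
$\{x_4=q=0\}$. A non-empty conic bounds a disc in its plane. The twisted cubic
$[e^{i\theta}:e^{3i\theta}]$, $\theta\in\R/\pi\Z$, is isotopic to a line through
the knots $[e^{i\theta}:\lambda e^{3i\theta}]$, $0\le\lambda\le1$. Now (1) and (2)
follow from Lemma~\ref{lem:basic}.

\emph{Degree $4$.} Assume $c(\R)\ne\emptyset$, so that $c\simeq\PP^1_\R$. As $c$
is not planar, its coordinates span a hyperplane $V\subset\R[s,t]_4$. Asking that
$sf,tf\in V$ imposes two linear conditions on a cubic form $f$, so there are two
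independent solutions $f,g$.

We claim that $sf,tf,sg,tg$ form a basis of $V$. Otherwise $lf=l'g$ for
independent linear forms $l,l'$, so $f=l'k$ and $g=lk$ with $k$ quadratic. Then
$V$ contains the three-dimensional space $k\,\R[s,t]_2$. It therefore fails to
embed the length-two subscheme $\{k=0\}$, a contradiction.

In particular $f$ and $g$ have no common zero. After a real linear change of
coordinates, $c(\R)$ is parametrised by
\[\theta\longmapsto\big[e^{i\theta}\psi(\theta):e^{-i\theta}\psi(\theta)\big],
\qquad\psi(\theta)=(f+ig)(\cos\theta,\sin\theta)\neq0 .\]
Since $\psi(\theta+\pi)=-\psi(\theta)$, we have
$\psi=e^{i\delta\theta+\eta(\theta)}$ with $\delta$ odd and $\eta$ of period $\pi$.
The cubic $f$ has at least $|\delta|$ zeros on $\RP^1$, so $\delta\in\{1,3\}$ after
changing the sign of $g$ if necessary. Replacing $\eta$ by $\lambda\eta$,
$0\le\lambda\le1$, is an isotopy, because $z/w=e^{2i\theta}$ always recovers the
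parameter. At $\lambda=0$ we get the conic $[e^{2i\theta}:1]$ if $\delta=1$, and
$H$ if $\delta=3$. Lemma~\ref{lem:basic} deals with the conic.

The knot $H$ is an orbit of the circle action
$\zeta\cdot[z:w]=[\zeta^2z:\zeta w]$. This action is free except on the orbits
$z=0$ and $w=0$, whose stabilisers have orders $2$ and $4$. Each torus
$|z|/|w|=\text{const}$ has a circle of orbits, so the orbit space is a sphere. By
Theorem~\ref{th:seifert}, $\Bl_H\RP^3$ is fibred over $\RP^2$, with $w_1=0$ and
cone points of orders $2$ and $4$. Rule (S2) gives the stated invariants.

Finally, any coprime cubics $f,g$ define a smooth quartic $[sf:tf:sg:tg]$. The
choices $f+ig=s^3+it^3$ and $f+ig=(s+it)^3$ give $\delta=1$ and $\delta=3$. The
first curve is also stable under the antilinear involution
$(x_0,\dots,x_3)\mapsto(\bar x_3,-\bar x_2,-\bar x_1,\bar x_0)$ of $\C^4$, which
is the usual conjugation in a suitable basis. This acts on the curve by
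$[s:t]\mapsto[-\bar t:\bar s]$, without fixed points, so the empty case occurs too.
\end{proof}

\section{Blow-ups of quadrics.}

\subsection{Signature $(3,2)$.}

Give $\R^5=\C\times\R\times\C$ the quadratic form $|z|^2+x^2-|b|^2$, with bilinear
form $\langle\ ,\ \rangle$, and let $Q$ be the associated quadric. Then $Q(\R)=W$
and $r[z:x:b]=\R b$. The \emph{winding number} of a knot in $W$ is the absolute
value of the degree of $r$ on it. It is the absolute value of the class of the
knot in $H_1(W;\Z)\simeq\Z$, so automorphisms of $Q$ preserve it. The twisted cubic
\[C\colon\ \theta\longmapsto[e^{i\theta}:0:e^{3i\theta}],\qquad\theta\in\R/\pi\Z,\]
lies on $Q$ and has winding number $3$.

\begin{thm}\label{th:Q32}
Let $c\subset Q$ be a smooth geometrically rational real curve of degree $d\le3$,
and let $M=(\Bl_cQ)(\R)$.
\begin{enumerate}
\item If $d=1$, then $M\approx\RP^2\times\Sp^1$.
\item If $d=2$, the span of $c$ has signature $(3,0)$, $(2,1)$ or $(1,2)$, and $M$
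is respectively $W$, $W\#W$ or $M(\mathrm{Kl};0;1)$. The last is the torus bundle
with monodromy $\left(\begin{smallmatrix}-1&0\\1&1\end{smallmatrix}\right)$.
\item If $d=3$, either $c(\R)$ has winding number $1$ and
$M\approx\RP^2\times\Sp^1$, or a real automorphism of $Q$ carries $c$ to $C$ and
$M\approx M(\overline{\mathbb D^2};0;0;(2,1),(3,1))$. The latter is the mapping
torus of a diffeomorphism of order $6$ of $\#^3\RP^2$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Kin}, part (3) is stated for four normal forms. Up to the sign of a
coordinate, $C_{3,2}$ is our $C$. On $C_{3,0}$, $C_{3,-2}$ and $C_{3,s}$, the
coordinate $\operatorname{Re}b$ is $s^3-t^3$, $s^3+st^2$ and $2s^3$. Each has a
single real zero, so these three curves have winding number $1$.
\end{rem}

We use Witt's theorem: an isometry between two subspaces of a non-degenerate
quadratic space extends to the whole space.

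\begin{lem}\label{lem:cubic}
Let $c\subset Q$ be a real twisted cubic. After applying an element of
$\mathrm O(3,2)$, either $c(\R)$ is a smooth section of $r$, or $c=C$.
\end{lem}

\begin{proof}
Parametrise $c$ by $\nu(t)=v_0+v_1t+v_2t^2+v_3t^3$, with linearly independent
$v_j\in\R^5$. The polynomial $\langle\nu(s),\nu(t)\rangle$ is symmetric and
vanishes for $s=t$, so it is divisible by $(s-t)^2$. In homogeneous coordinates
the quotient is a symmetric bilinear form on $\R^2$. Diagonalising it by a real
change of parameter, and rescaling $\nu$, we obtain
\[\langle\nu(s),\nu(t)\rangle=(s-t)^2(\varepsilon+\varepsilon'st),\qquad
\varepsilon,\varepsilon'\in\{-1,0,1\},\quad\varepsilon\ge\varepsilon'.\]

If $\varepsilon'=-1$, the isotropic vector $\nu(2i)$ satisfies
$\langle\nu(2i),\nu(-2i)\rangle=16(4-\varepsilon)>0$. Its real and imaginary parts
thus span a positive definite plane, which we may move into $\{b=0\}$. Both real
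components of $b$ along $\nu$ are then divisible by $t^2+4$. So $r|_{c(\R)}$ is
given by two real linear forms. They are independent because $b\ne0$ on $Q(\R)$,
and hence $c(\R)$ is a smooth section.

If $\varepsilon'=0$, the vectors $v_0,v_1,v_3$ are orthogonal, with squares
$0,-2\varepsilon,0$. They span a negative semidefinite space of dimension $3$,
which is impossible in signature $(3,2)$.

If $\varepsilon'=1$, then $\varepsilon=1$ and the Gram matrix of the $v_j$ is
determined. All such curves are therefore equivalent under $\mathrm O(3,2)$. The
curve $C$ is one of them, since its winding number excludes the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Q32}]
A real line is a section of $r$, because $b\neq0$ on $Q(\R)$. By
Lemmas~\ref{lem:basic}(3) and~\ref{lem:cubic}, only the conics and $C$ remain.

\emph{Conics.} By Witt's theorem we may assume, according to the signature, that
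$c$ is cut out by $b=0$, by $x=\operatorname{Im}b=0$, or by $z=0$. The first conic
has no real point. The second is the equator of a fibre of $r$, hence a trivial
knot. The third is a fibre of the principal circle bundle $W\to\RP^2$,
$[z:x:b]\mapsto[z:x]$. This bundle has $e=1$, since $\pi_1(W)=\Z$ prevents it from
being trivial, and Theorem~\ref{th:seifert} gives $M\approx M(\mathrm{Kl};0;1)$.

In the third case we also have
$M=\{(\ell,[z:x:b])\in\RP^1\times W\mid z\in\ell\}$. The fibre over $\ell=\R$ is
the torus of points $[\sin\phi:\cos\phi:e^{i\chi}]$, where $(\phi,\chi)$ is taken
modulo the lattice with basis $(\pi,\pi)$, $(0,2\pi)$. The monodromy is
$\phi\mapsto-\phi$, which has the stated matrix in this basis.

\emph{The cubic $C$.} The circle action $\zeta\cdot[z:x:b]=[\zeta z:x:\zeta^3b]$
preserves $C(\R)$ and is transverse to the fibres of $r$. It first returns to the
fibre $\Sp^2=\{b=1\}$ at $\zeta=e^{i\pi/3}$, by the map
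$g(z,x)=(e^{4\pi i/3}z,-x)$ of order $6$. The knot meets this fibre in
$P=\{(z,0)\mid z^3=1\}$. Hence $M$ is the mapping torus of $g$ acting on
$\Bl_P\Sp^2\approx\#^3\RP^2$, and it is Seifert fibred over
$\Bl_P\Sp^2/\langle g\rangle$ with $w_1=0$.

The group $\langle g\rangle$ is generated by a rotation of order $3$ and by the
reflection $x\mapsto-x$. The quotient by the rotation is a sphere blown up at one
point of the equator, with cone points of order $3$ at the poles. Stereographic
projection from that point identifies it with $\RP^2$, on which the reflection
acts as $\operatorname{diag}(1,1,-1)$ and exchanges the cone points. This
involution fixes a line and a point. So the base is $\overline{\mathbb D^2}$ with
cone points of orders $2$ and $3$, and (S2) gives the stated invariants.
\end{proof}

\subsection{Signature $(4,1)$.}

\begin{thm}\label{th:Q41}
Let $Q$ have signature $(4,1)$, and let $c\subset Q$ be a smooth $\R$-rational
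curve of degree $2$ or $4$. Then $c(\R)$ is a trivial knot in
$Q(\R)\approx\Sp^3$, and $(\Bl_cQ)(\R)\approx W$. In degree $2$, these curves form
a single orbit of $\operatorname{Aut}_\R Q$.
\end{thm}

\begin{proof}
The span of such a conic has signature $(2,1)$, so Witt's theorem gives the last
claim. By Lemma~\ref{lem:basic}(1), it remains to unknot $c(\R)$. If $c$ lies in a
hyperplane, then $c(\R)$ lies on a round $2$-sphere and bounds a disc there. So
assume that $c$ is a quartic spanning $\PP^4$.

Choose coordinates in which $Q=\{x_0x_4=x_1^2+x_2^2+x_3^2\}$ and
$p=[1:0:0:0:0]$ lies on $c$, with parameter $t=\infty$. Then $x_0(t)$ has degree
$4$, and $x_1(t),\dots,x_4(t)$ form a basis of the polynomials of degree at most
$3$. The equation of $Q$ forces $\deg x_4=2$. Moreover $x_4$ has no real root,
because $p$ is the only real point of $Q\cap\{x_4=0\}$. Stereographic projection
from $p$ thus turns the knot into
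\[\gamma(t)=\frac{(x_1,x_2,x_3)}{x_4}=at+\eta(t),\qquad a\in\R^3,\]
where $\eta$ is smooth on $\R\cup\{\infty\}$.

Since $tx_4$ is a linear combination of $x_1,\dots,x_4$, some linear form $L$
satisfies $L(\gamma(t))=t+\text{const}$. As $\eta$ is bounded, $L(a)=1$ and
$L\circ\eta$ is constant. Hence $\gamma_\lambda(t)=at+\lambda\eta(t)$ is an
embedding for every $\lambda\in[0,1]$. In the chart $\xi\mapsto\xi/|\xi|^2$ at
$p$, and with $\tau=1/t$, it reads
\[\tau\,\frac{a+\lambda\tau\eta}{|a+\lambda\tau\eta|^2}.\]
Near $\tau=0$ this is smooth in $(\lambda,\tau)$, with non-zero $\tau$-derivative.
So the $\gamma_\lambda$ form a smooth isotopy in $\Sp^3$ from a round circle to
$c(\R)$.
\end{proof}

\section{The two real forms of $V_5$.}

\subsection{The model in binary sextics.}

By Mukai--Umemura \cite{MU}, the smooth threefold $V_5$ is the closure in
$\PP(\C[x,y]_6)$ of the $\mathrm{SL}_2(\C)$-orbit of $[\varphi]$, where
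$\varphi=xy(x^4+y^4)$. The stabiliser of $[\varphi]$ is the binary octahedral group
$2O\subset\mathrm{SU}_2$, and the other orbits in $V_5$ are those of $[xy^5]$ and
$[x^6]$. There are exactly two real forms \cite[Proposition~10.4]{TZ}. The split
form $X_5$ is given by $f\mapsto\bar f(x,y)$, and the form $Y_5$ by
$\sigma(f)=\bar f(-y,x)$, where the bar conjugates the coefficients.

The fourth transvectant $f_{xxxx}f_{yyyy}-4f_{xxxy}f_{xyyy}+3f_{xxyy}^2$ is a
covariant of $f$. It vanishes for $f=\varphi$, hence on all of $V_5$. For
$f=\sum\binom6ja_jx^{6-j}y^j$, its first three coefficients give three of the five
classical equations of $V_5$ (see for instance \cite{CKK}):
\begin{equation}\label{eq:V5}
\begin{aligned}
a_0a_4-4a_1a_3+3a_2^2&=0,\\
a_0a_5-3a_1a_4+2a_2a_3&=0,\\
a_0a_6-9a_2a_4+8a_3^2&=0.
\end{aligned}
\end{equation}

\subsection{The real loci.}

\begin{thm}\label{th:V5}
A real linear projection $\PP^6\dashrightarrow\PP^3$ restricts to a diffeomorphism
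$X_5(\R)\approx\RP^3$. Moreover,
\[Y_5(\R)\approx\Sp^3/2O\approx\mathrm{SO}_3(\R)/O
\approx M\big(\Sp^2;0;-1;(2,1),(3,1),(4,1)\big).\]
\end{thm}

\begin{proof}
\emph{The form $X_5$.} Write a real sextic as
$f=\sum\binom6ja_j(x+iy)^{6-j}(x-iy)^j$. Then
\[(a_0,\dots,a_6)=(w,u,v,t,\bar v,\bar u,\bar w),\qquad u,v,w\in\C,\quad t\in\R.\]
Since $V_5$ is invariant under linear substitutions, these coefficients satisfy
\eqref{eq:V5} whenever $[f]\in X_5(\R)$:
\[w\bar v-4ut=-3v^2,\qquad w\bar u+2vt=3u\bar v,\qquad|w|^2+8t^2=9|v|^2.\]
By the third equation, $u=v=0$ would force $f=0$. So the linear projection
$\pi[f]=[u:v]\in\RP^3$ is defined on all of $X_5(\R)$. The first two equations are
linear in $(w,t)$, with determinant $4|u|^2+2|v|^2>0$, and they give
\[w=\frac{6u^2\bar v-3v^3}{2|u|^2+|v|^2},\qquad
t=\frac{3\operatorname{Re}(u\bar v^2)}{2|u|^2+|v|^2}.\]
These formulas define a smooth map $\RP^3\to\RP^6$ whose composite with $\pi$ is
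the inclusion of $X_5(\R)$. Thus $\pi$ is an injective immersion of a non-empty
closed $3$-manifold into $\RP^3$. Its image is open and closed, so $\pi$ is a
diffeomorphism.

\emph{The form $Y_5$.} The roots of a $\sigma$-invariant sextic come in antipodal
pairs, so none has multiplicity $5$ or $6$. Every real point is therefore of the
form $g[\varphi]$ with $g\in\mathrm{SL}_2(\C)$. We have
$\sigma[\varphi]=[\varphi]$ and $\sigma g=(g^*)^{-1}\sigma$, where $g^*$ is the
conjugate transpose. Take the polar decomposition $g=kp$, with $k\in\mathrm{SU}_2$
and $p$ positive Hermitian. Then $g[\varphi]$ is real exactly when
$kp^{-1}[\varphi]=kp[\varphi]$, that is, when $p^2\in2O$. A positive Hermitian
matrix of finite order is the identity, so
\[Y_5(\R)=\mathrm{SU}_2\cdot[\varphi]\approx\Sp^3/2O=\mathrm{SO}_3(\R)/O.\]

The Seifert invariants of this manifold are classical. The Hopf fibration descends
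to it, with base $\Sp^2/O$, a sphere with cone points of orders $2,3,4$. Its first
homology group is the abelianisation of $2O$, of order $2$. Hence the invariants
$e,(2,1),(3,\beta),(4,\beta')$ satisfy $12e+6+4\beta+3\beta'=1$ for a suitable
orientation. With $0<\beta<3$ and $0<\beta'<4$, the only solution is $e=-1$,
$\beta=\beta'=1$.
\end{proof}

\begin{rem}
The inverse of $\pi$ is given by rational functions without real poles. So
$X_5(\R)$ and $\RP^3$ are even birationally diffeomorphic.
\end{rem}

\end{document}
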